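\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{example}{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\sc Rhombic alternative tableaux and a Lee--Yang theorem\\ for the two-species ASEP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The weight generating function $\cZ_{n,r}$ of the rhombic alternative tableaux is the partition function of the open ASEP with $n$ sites, $r$ light particles, boundary rates $\alpha,\beta$ and asymmetry $q$. At $q=1$ it is an explicit product. We locate its complex zeros for $q<1$, where the model has phase transitions. We prove that $\cZ_{n,r}\neq0$ whenever both rates have real part at least $(1-q)\frac{n-r+3}{2n+6}$. This holds for all $n$ and $r$ at $q=0$, and for every $q<1$ once $n-r$ exceeds a constant depending only on $q$. We also find the limiting distribution of the zeros, which shows that the bound is asymptotically sharp. A zero-free theorem for any number of species follows.

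\smallskip
\noindent\textbf{Keywords.} rhombic alternative tableaux, ASEP, multispecies, Lee--Yang zeros, convex maps
\end{abstract}

\section{Introduction}

Mandelshtam and Viennot \cite{MV1} expressed the steady state of the two-species asymmetric simple exclusion process (ASEP) through \emph{rhombic alternative tableaux}. In \cite{MV2} they gave a bijective proof, using assembl\'ees of permutations, that the total weight of these tableaux at $q=1$ is
\begin{equation}\label{product}
\cZ_{n,r}(\alpha,\beta,1)=(\alpha\beta)^{n-r}\binom nr\prod_{i=r}^{n-1}\left(\alpha^{-1}+\beta^{-1}+i\right).
\end{equation}
In particular, there are no zeros with $\re\alpha>0$ and $\re\beta>0$. For $q<1$ the product formula is lost. Our main result is that a zero-free half-plane survives, and that its edge is asymptotically the critical rate of the model.

In equilibrium, a phase transition occurs where complex zeros of the partition function approach the real axis. The circle theorem of Lee and Yang \cite{LY} restricts these zeros for a ferromagnet of any finite size. The open ASEP is the standard example of a system that has phase transitions out of equilibrium. When the light particles have density $\rho$, it leaves its maximal current phase as one of the rates falls below $(1-q)(1-\rho)/2$; see \cite{ALS,U}.

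Arndt \cite{Ar} and Blythe and Evans \cite{BE1,BE2} proposed that the Lee--Yang picture applies to nonequilibrium steady states as well. For $q=r=0$, Blythe and Evans found that the zeros of the partition function approach a circle in the variable $\alpha(1-\alpha)$. These limiting curves were studied further in \cite{J,BJ}. Those works rest on asymptotics and numerical computation. We know of no earlier counterpart of the Lee--Yang theorem itself, that is, of a region reaching the critical rate which contains no zero for any size of the system.

Set
\[
\mu_{n,r}=\frac{n-r+3}{2n+6}.
\]

\begin{thm}\label{main}
Let $0\le q<1$ and $0\le r\le n$, and let $\alpha,\beta\in\mathbb C$ have real parts at least $(1-q)\mu_{n,r}$. Then $\cZ_{n,r}(\alpha,\beta,q)\ne0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $q=0$, with $n$ and $r$ arbitrary.
\item[(b)] $n-r\ge N(q)$, where $N(q)$ depends only on $q$.
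\end{enumerate}
\end{thm}

In these cases every steady state probability is holomorphic on the product of the two half-planes. Both rates may be complex and may depend on $n$. For $r=0$ the region includes the triple point $\alpha=\beta=(1-q)/2$.

The next result describes where the zeros do lie. The case $q=r=0$ is the limit found in \cite{BE1}.

\begin{thm}\label{zeros}
Fix $0\le q<1$ and a real $\beta>0$, and let $n\to\infty$ with $r/n\to\rho\in[0,1)$. Put
\[
x=\frac{\alpha}{1-q},\qquad x_*=\min\left(\frac{\beta}{1-q},\frac{1-\rho}2\right),\qquad J(x)=x(1-x)^{\frac{1+\rho}{1-\rho}}.
\]
Then $J$ maps a Jordan domain containing $0$ conformally onto the disc of radius $J(x_*)$ about $0$, and $x_*$ lies on the boundary of this domain. The normalized counting measure of the zeros of $\cZ_{n,r}$ in $x$ converges weakly to the measure on that boundary for which $\arg J$ is uniform.
\end{thm}

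Taking $\beta$ large, we see that zeros accumulate at $\alpha=(1-q)(1-\rho)/2$. This is the limit of $(1-q)\mu_{n,r}$, so the bound in Theorem \ref{main} cannot be lowered by any fixed amount.

There is an open ASEP with any number of species, whose states are the signed permutations of a partition $\lambda=(\lambda_1,\dots,\lambda_n)$. Cantini, Garbali, de Gier and Wheeler \cite{CGGW} proved that its partition function is, up to normalization, the product $\cZ_\lambda=\prod_{i=1}^{\lambda_1}\cZ_{n,n-\lambda_i'}$, where $\lambda'$ is the conjugate partition.

\begin{cor}\label{multi}
Let $0\le q<1$ and $\re\alpha,\re\beta\ge(1-q)/2$. Then $\cZ_\lambda\ne0$ for every $\lambda$, provided that $n\ge N'(q)$, where $N'(q)$ depends only on $q$. There is an absolute constant $q_0>0$ such that no condition on $n$ is needed when $q\le q_0$.
\end{cor}

Section \ref{prelim} gives a coefficient formula for $\cZ_{n,r}$. In Section \ref{qzero} we write the partition function at $q=0$ as a divided difference, and deduce Theorem \ref{main}(a) from the convexity of a conformal map. At $r=0$ this map is a de la Vall\'ee Poussin mean, and its convexity is a theorem of P\'olya and Schoenberg \cite{PS}. For general $r$ we use a boundary point argument in the manner of Jack \cite{Ja}, followed by Kaplan's argument \cite{Ka} for close-to-convex functions. In Section \ref{general} we compare general $q$ with $q=0$, uniformly up to the boundary of the half-planes. Section \ref{limit} proves Theorem \ref{zeros}.

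\section{Preliminaries}\label{prelim}

A state of the two-species ASEP of size $(n,r)$ is a word of length $n$ in the letters $D$ (heavy), $A$ (light) and $E$ (hole), with $r$ letters $A$. The moves $DE\to ED$, $DA\to AD$ and $AE\to EA$ have rate $1$, and their reverses have rate $q$. An $E$ at the first site becomes a $D$ at rate $\alpha$, and a $D$ at the last site becomes an $E$ at rate $\beta$.

The steady state probability of a word is proportional to the total weight of the rhombic alternative tableaux of that type \cite{MV1}. We need only the form of the weight. A tableau with $i$ north-strips free of $\alpha$, $j$ west-strips free of $\beta$, and $k$ entries $q$ has weight $(\alpha\beta)^{n-r}\alpha^{-i}\beta^{-j}q^k$. The sum over all tableaux of size $(n,r)$ is $\cZ_{n,r}$.

\begin{defn}
Throughout, $d=n-r$, $\mu=\mu_{n,r}$, and
\[
x=\frac{\alpha}{1-q},\quad y=\frac{\beta}{1-q},\quad a=\frac1x-1,\quad b=\frac1y-1,\quad R=\frac1\mu-1=\frac{n+r+3}{n-r+3}.
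\]
The \emph{normalized partition function} is $Z^q_{n,r}(a,b)=\big(\frac{1-q}{\alpha\beta}\big)^{d}\cZ_{n,r}$. We write $\cD$ for the closed disc with diameter $[-1,R]$.
\end{defn}

The condition $\re x\ge\mu$ means that $a\in\cD\setminus\{-1\}$, and $a=-1$ corresponds to $x=\infty$. The disc $\cD$ contains the unit disc. By the tableau formula, $Z^q_{n,r}$ is a polynomial in $1+a$ and $1+b$ with nonnegative coefficients.

\begin{example}
We have $Z^q_{1,0}=2+a+b$, $Z^q_{2,1}=4+(1+q)(a+b)$, and $Z^q_{2,0}=(2+a+b)^2+(1-q)(1-ab)$.
\end{example}

We write $(c)_k=\prod_{i=0}^{k-1}(1-cq^i)$ and $(c,c',\dots)_k=(c)_k(c')_k\cdots$, and we put $X=t+t^{-1}$.

\begin{defn}
The \emph{Al-Salam--Chihara polynomials} $Q_k(X)$ are given by
\begin{equation}\label{gf}
\sum_{k\ge0}Q_k(X)\frac{s^k}{(q)_k}=\frac{(as,bs)_\infty}{(st,s/t)_\infty}.
\end{equation}
\end{defn}

By \cite[\S14.8]{KLS}, they satisfy
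\begin{equation}\label{rec}
XQ_k=Q_{k+1}+(a+b)q^kQ_k+(1-q^k)(1-abq^{k-1})Q_{k-1},
\end{equation}
and, with $t=e^{i\theta}$,
\begin{equation}\label{orth}
\frac1{2\pi}\int_0^\pi Q_jQ_k\,\frac{(t^2,t^{-2})_\infty}{(at,a/t,bt,b/t)_\infty}\,d\theta=\frac{\delta_{jk}}{(q^{k+1},abq^k)_\infty}.
\end{equation}
By analyticity, \eqref{orth} holds for all complex $a,b$ with $|a|,|b|<1$. The following is the three-parameter case of a result of Corteel and Williams, written in our normalization.

\begin{thm}[{\cite[Corollary 6.2]{CW}, \cite{MV1}}]\label{moments}
We have $(2+X)^n=\sum_{r=0}^nZ^q_{n,r}(a,b)\,Q_r(X)$.
\end{thm}

\begin{defn}
Let
\[
\Phi_r(t)=(q^{r+1})_\infty\sum_{\nu\ge0}\frac{q^{\nu(r+1)}}{(q)_\nu}\,\frac{(q^{\nu+1}t^2)_\infty}{(q^\nu at,q^\nu bt)_\infty},\qquad \Psi_r(t)=(1-at)(1-bt)\Phi_r(t).
\]
\end{defn}

At $q=0$ we have $\Psi_r=1$. The next lemma is a resummed form of an expansion that goes back, for $r=0$, to Josuat-Verg\`es \cite{JV}.

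\begin{lem}\label{coef}
We have $Z^q_{n,r}=[t^d]\,(1+t)^{2n}(1-t^2)\,\Phi_r(t)$. The coefficient of $a^d$ is $(q)_n/((q)_r(q)_d)$, and no higher power of $a$ occurs.
\end{lem}

\begin{proof}
Let $U_k=(t^{k+1}-t^{-k-1})/(t-t^{-1})$, and write $U_k=\sum_rc_{k,r}Q_r$. Let $H_k$ be $Q_k$ at $a=b=0$. Rogers' connection formula \cite[(7.6.14)]{GR} gives
\[
U_k=\sum_j(-1)^jq^{j(j+1)/2}\frac{(q)_{k-j}}{(q)_j(q)_{k-2j}}H_{k-2j}.
\]
By \eqref{gf}, $H_k=\sum_{i+l+r=k}\frac{(q)_k}{(q)_i(q)_l(q)_r}a^ib^lQ_r$. Therefore
\begin{equation}\label{triple}
\sum_{k\ge r}c_{k,r}t^{k-r}=\sum_{i,l,j}(-1)^jq^{j(j+1)/2}\frac{(q)_{r+i+l+j}}{(q)_r(q)_i(q)_l(q)_j}(at)^i(bt)^lt^{2j}.
\end{equation}
Insert $(q)_m=(q)_\infty\sum_\nu q^{\nu(m+1)}/(q)_\nu$ in the numerator, and sum over $i,l,j$ by Euler's two series. The result is $\Phi_r(t)$. Since $(2+X)^n=\sum_k\big(\binom{2n}{n-k}-\binom{2n}{n-k-2}\big)U_k$, both statements follow from Theorem \ref{moments}.
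\end{proof}

\begin{lem}\label{edge}
Let $|a|,|b|<1$. Then
\begin{equation}\label{deriv}
\frac{d}{dt}\Big|_{t=1}t^{r+1}\Phi_r(t)=Q_r(2)\,\frac{(q^{r+1},abq^r,q,q)_\infty}{(a,a,b,b)_\infty}.
\end{equation}
Moreover,
\begin{equation}\label{symm}
Z^q_{n,0}=\oint_{|t|=1}\frac{(2+X)^n(1-t^2)\,\Omega(t)}{(1-at)(1-bt)}\frac{dt}{2\pi it},\qquad
\Omega(t)=\frac{(q,qab,qt^2,qt^{-2})_\infty}{(qat,qa/t,qbt,qb/t)_\infty}.
\end{equation}
\end{lem}

\begin{proof}
The $U_k$ are orthonormal for $\frac2\pi\sin^2\theta\,d\theta$, so \eqref{orth} gives
\[
\sum_kc_{k,r}U_k=Q_r(X)\,\frac{(q^{r+1},abq^r,qt^2,qt^{-2})_\infty}{(at,a/t,bt,b/t)_\infty}.
\]
The right side is analytic near $|t|=1$, so the $c_{k,r}$ decay exponentially. Setting $t=1$ gives \eqref{deriv}. For \eqref{symm}, integrate Theorem \ref{moments} against the weight in \eqref{orth}, and use
\[
\frac{(1-ab)(1-t^2)(1-t^{-2})}{(1-at)(1-a/t)(1-bt)(1-b/t)}=\frac{1-t^2}{(1-at)(1-bt)}+\frac{1-t^{-2}}{(1-a/t)(1-b/t)}.\qedhere
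\]
\end{proof}

By continuity, \eqref{deriv} remains true for $|a|,|b|\le1$ with $a,b\ne1$.

\section{The zero-free half-plane at $q=0$}\label{qzero}

We prove Theorem \ref{main}(a) in a quantitative form, which is needed in Section \ref{general}. Put $L=2n+2$ and
\[
F(a,b)=[t^d]\,\frac{(1+t)^{L}}{(1-at)(1-bt)}.
\]

\begin{thm}\label{exact}
For $a,b\in\cD$ we have $F(a,b)\ne0$ and
\begin{equation}\label{quant}
\re\frac{Z^0_{n,r}(a,b)}{F(a,b)}\ge\frac r{n+3}.
\end{equation}
Furthermore, $Z^0_{n,r}(a,b)\ne0$ unless $r=0$ and $a=b=-1$.
\end{thm}

If $d=0$ then $Z^0_{n,r}=F=1$, so we assume $d\ge1$.

\subsection{A convex conformal map}

\begin{defn}
For a real number $L\ge2d+2$, let
\[
g(x)=\sum_{k=0}^d\gamma_kx^{-k-1},\qquad\gamma_k=\prod_{i=0}^{k-1}\frac{d-i}{L-2-i},\qquad f(x)=(1-2x)g(x)+2,\qquad\mu(L)=\frac{d+3}{L+4}.
\]
\end{defn}

For $L=2n+2$ we have $\mu(L)=\mu$. The substitution $t=\zeta/(1-\zeta)$ in Lemma \ref{coef} gives
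\[
Z^0_{n,r}=[\zeta^d]\,\frac{1-2\zeta}{(1-\zeta)^{n+r+1}}\cdot\frac{xy}{(x-\zeta)(y-\zeta)},
\]
and $F$ is the same expression without the factor $1-2\zeta$. Since $[\zeta^d]\,(1-\zeta)^{-n-r-1}(x-\zeta)^{-1}=\binom{2n}{d}g(x)$, partial fractions give
\begin{equation}\label{divided}
Z^0_{n,r}=\binom{2n}d\,xy\,\frac{f(x)-f(y)}{y-x},\qquad F=\binom{2n}d\,xy\,\frac{g(x)-g(y)}{y-x}.
\end{equation}
Thus Theorem \ref{main}(a) amounts to the univalence of $f$ on a half-plane.

\begin{example}
For $(n,r)=(2,0)$ we have $6g=6x^{-1}+3x^{-2}+x^{-3}$ and $6f=x^{-2}+x^{-3}$.
\end{example}

We first recall the classical criterion for convexity, in the form we need.

\begin{lem}\label{convex}
Let $H=\{\re x\ge c\}$. Let $G$ be holomorphic near $H$, with $xG(x)\to1$ and $x^2G'(x)\to-1$ as $x\to\infty$ in $H$. Suppose that $G'\ne0$ on $H$ and $\re(G''/G')\le0$ on $\partial H$. Set $G(\infty)=0$.
\begin{enumerate}
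\item[(i.)] $G$ is a homeomorphism from $H\cup\{\infty\}$ onto a compact convex set.
\item[(ii.)] $\re(G/G')\le0$ on $\partial H$.
\item[(iii.)] Let $\phi$ be holomorphic near $H$, and let $\phi$ and $\phi'/G'$ have finite limits at $\infty$. For distinct $x,y\in H\cup\{\infty\}$, the quotient $\frac{\phi(x)-\phi(y)}{G(x)-G(y)}$ is the mean of $(\phi'/G')\circ G^{-1}$ over the segment from $G(y)$ to $G(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $\omega\mapsto G(c+i\omega)$ closes up at $0$. The argument of its tangent has derivative $\re(G''/G')\le0$. Since $G'$ has no zeros in $H$ and $G'\sim-x^{-2}$, the total change of this argument is $-2\pi$. Hence the curve is simple, convex and clockwise, and (i.) follows from the argument principle.

As $0$ lies on the curve, $\arg G$ is nonincreasing along it, which is (ii.). For (iii.), integrate the derivative of $\phi\circ G^{-1}$ along the segment.
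\end{proof}

\begin{lem}\label{jack}
Let $L\ge2d+2$. On the half-plane $\re x\ge\mu(L)$ we have $g'\ne0$ and $\re(g''/g')\le0$.
\end{lem}

\begin{proof}
The relation $(L-2-k)\gamma_{k+1}=(d-k)\gamma_k$ says that
\begin{equation}\label{ode}
x(x-1)g'+(Lx-d-1)g=L-1.
\end{equation}
Differentiating twice, we find that $W=-g''/g'$ satisfies
\begin{equation}\label{ricc}
x(x-1)(W^2-W')-(L+4)(x-\mu(L))W+2(L+1)=0.
\end{equation}

We note that if $\re W\ge0$ on an open half-plane $\re x>c$, then $g'$ has no zero on its boundary. Indeed, near a zero $x_0$ of order $j$ we have $W\sim-j/(x-x_0)$, which is negative just to the right of $x_0$.

Consider the connected set of pairs $(L,c)$ with $L>2d+2$ and $\mu(L)<c\le\frac12$. Call a pair \emph{good} if $g'\ne0$ and $\re W>0$ on $\re x\ge c$. We show that the set of good pairs is nonempty, open and closed.

\emph{Nonempty.} As $L\to\infty$ we have $\gamma_k=O(1/L)$ for $k\ge1$. So $g'\neq0$ and $W=2/x+O(L^{-1}|x|^{-2})$ on $\re x\ge\frac12$. Hence $(L,\frac12)$ is good for large $L$.

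\emph{Open.} At infinity, $W=2/x+2\gamma_1/x^2+O(|x|^{-3})$. Therefore
\[
|x|^2\re W\ge2\re x-2\gamma_1-O(1/|x|).
\]
Here $\gamma_1=d/(L-2)\le\mu(L)<c$. So the conditions hold for large $|x|$, locally uniformly in $(L,c)$. On the remaining compact set they are open conditions.

\emph{Closed.} Let $(L,c)$ be a limit of good pairs. By Hurwitz's theorem and the note above, $g'\ne0$ and $\re W\ge0$ on $\re x\ge c$. Suppose that $\re W(x_0)=0$ at some point of this half-plane. Since $W$ is not constant, $x_0=c+i\omega$ is on the boundary. Since $\re W$ has a minimum there, $W'(x_0)$ is real and nonnegative.

Write $W(x_0)=ip$ and $\sigma=p^2+W'(x_0)\ge0$. The imaginary and real parts of \eqref{ricc} are
\begin{align*}
\sigma\omega(1-2c)&=(L+4)(c-\mu(L))\,p,\\
0&=\sigma\big(c(1-c)+\omega^2\big)+(L+4)p\omega+2(L+1).
\end{align*}
The first line gives $p\omega\ge0$, and then the second is impossible. So $(L,c)$ is good.

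Hence all pairs are good. Let $c\downarrow\mu(L)$, and then also $L\downarrow2d+2$. Hurwitz's theorem and the note give the lemma.
\end{proof}

\subsection{From convexity to the partition function}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{jack}, Lemma \ref{convex} applies to $g$ on $H=\{\re x\ge\mu\}$. So $g$ is injective on $H\cup\{\infty\}$, and $F\ne0$ by \eqref{divided}. This includes the limiting cases $y=x$, $y=\infty$ and $x=y=\infty$, in which $F/\binom{2n}d$ equals $-x^2g'(x)$, $xg(x)$ and $1$.

Let $V=f'/g'=1-2x-2g/g'$. This function is bounded on $H$, with $V(\infty)=1-2\gamma_1=r/n$. By Lemma \ref{convex}(ii.) and the minimum principle,
\[
\re V\ge1-2\mu=\frac r{n+3}\quad\text{on }H.
\]
By \eqref{divided} and Lemma \ref{convex}(iii.), $Z^0_{n,r}/F$ is a mean of values of $V$. This proves \eqref{quant}, and also the last assertion when $r\ge1$.

Now let $r=0$. Then $V(\infty)=0$, and $V\not\equiv0$ because $f$ is not constant. So $\re V>0$ in the interior of $H$. The boundary of $g(H)$ is an analytic closed curve, so it contains no segment. Hence for $x\ne y$ the open segment between $g(x)$ and $g(y)$ lies in the interior, and $\re(Z^0_{n,0}/F)>0$.

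It remains to exclude $V(x_0)=0$ at a boundary point $x_0=\frac12+i\omega$. At such a point $g/g'=-i\omega$. For $r=0$, equation \eqref{ode} says that $(d+1)f-x(x-1)g'$ is constant. So $f'(x_0)=0$ gives $g''/g'=2i\omega/|x_0|^2$ at $x_0$. Thus
\[
V'(x_0)=-4+2\,\frac{g}{g'}\,\frac{g''}{g'}=-4+\frac{4\omega^2}{|x_0|^2}<0.
\]
This contradicts $\re V\ge0$ to the right of $x_0$.
\end{proof}

\section{The zero-free half-plane for $q<1$}\label{general}

Theorem \ref{main}(b) follows from Theorem \ref{exact} and the following comparison.

\begin{thm}\label{compare}
For each $q_1\in(0,1)$ there are $N$ and $c>0$ such that
\[
|Z^q_{n,r}(a,b)|\ge c\,|Z^0_{n,r}(a,b)|
\]
whenever $0\le q\le q_1$, $n-r\ge N$ and $a,b\in\cD$.
\end{thm}

We prove it by Laplace's method. The poles $1/a$ and $1/b$ may meet the saddle point, and the main term may cancel against a residue. So we begin by showing that the limits which occur do not vanish.

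\subsection{Two nonvanishing lemmas}

\begin{lem}\label{mills}
Let $m(u)=\int_0^\infty e^{-\tau^2/2-u\tau}d\tau$. On $\re u\ge0$, the functions $m$, $m'$ and $m''$ have no zeros, and $m$ and $m'$ are injective.
\end{lem}

\begin{proof}
Integration by parts gives $m'=um-1$, and hence $m''=um'+m$. It also gives $m\sim u^{-1}$, $m'\sim-u^{-2}$ and $m''\sim2u^{-3}$ at infinity.

For real $\omega$ we have $\re m(i\omega)=\sqrt{\pi/2}\,e^{-\omega^2/2}$. So $\im m'(i\omega)=\omega\re m(i\omega)$ has the sign of $\omega$. Also $m'<0$ on $[0,\infty)$. The maximum principle for $\im m'$ in each quadrant shows that $m'\ne0$.

On the imaginary axis, $\re(m''\overline{m'})=\re(m\overline{m'})=-\re m<0$. Therefore $\re(m''/m')<0$ on the closed half-plane. Now apply Lemma \ref{convex} with $G=m$ and $\phi=m'$. Both functions are injective on the half-plane together with $\infty$, where they take the value $0$.
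\end{proof}

\begin{lem}\label{asc}
If $|a|,|b|\le1$ and $a,b\ne1$, then $Q_r(2)\ne0$ for all $r\geq1$.
\end{lem}

\begin{proof}
Let $E(s)=\sum_ke_ks^k=(as,bs)_\infty/(s,s)_\infty$, so that $e_k=Q_k(2)/(q)_k$. The relation $(1-s)^2E(s)=(1-as)(1-bs)E(qs)$ can be written as
\[
\frac{1-s}{s}\big(E(s)-E(qs)\big)=\Big(1-ab+\frac{(1-a)(1-b)}{1-s}\Big)E(qs).
\]
Put $A_k=(1-q^k)e_k$, $c_k=q^ke_k$ and $S_k=c_0+\dots+c_k$. Comparing coefficients,
\[
A_{k+1}-A_k=(1-ab)c_k+(1-a)(1-b)S_k.
\]
Suppose that $e_r=0$. Multiply by $\overline{S_k}$ and sum by parts over $0\le k<r$, using $A_0=A_r=0$. Let $\xi=1/(1-a)$ and $\xi'=1/(1-b)$, which have real parts at least $\frac12$. We obtain
\begin{equation}\label{energy}
e\,\xi\xi'+w\,(\xi+\xi'-1)+p=0,
\end{equation}
where
\[
e=\sum_{k<r}(1-q^k)q^k|e_k|^2\ge0,\qquad p=\sum_{k<r}|S_k|^2>0,\qquad w=\sum_{k<r}c_k\overline{S_k}.
\]
Note that $2\re w=|S_{r-1}|^2+\sum_{k<r}|c_k|^2>0$.

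If $e=0$, then $w=1$, and the left side of \eqref{energy} has positive real part. So $e>0$. Put $\omega=w/e+\frac12$. Then \eqref{energy} becomes
\[
(\xi+w/e)(\xi'+w/e)=\omega^2-\left(\tfrac14+p/e\right).
\]
Let $P(z)=|z|+\re z$. The Cauchy--Schwarz inequality gives $P(zz')\ge2\re z\re z'$. So $P$ is at least $2(\re\omega)^2=P(\omega^2)$ on the left side. Since $\omega^2\notin(-\infty,0]$, subtracting a positive number from $\omega^2$ strictly decreases $P$. This is a contradiction.
\end{proof}

\subsection{Comparison with $q=0$}

In this subsection $d\to\infty$ and $a,b\in\cD$. The letters $c$ and $C$ denote positive constants.

\begin{defn}
Let $\Lambda^2=d(L-d)/L$, so that $d/2\le\Lambda^2\le d$. Let $\Gamma$ be the circle of points
\[
t=R^{-1}e^{-s/\Lambda},\qquad s=1+i\sigma,\quad|\sigma|\le\pi\Lambda,
\]
oriented counterclockwise. For a function $h$ on $\Gamma$, let
\[
\av h=\oint_\Gamma\frac{(1+t)^L\,h(t)}{t^d(1-at)(1-bt)}\frac{dt}{2\pi it}.
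\]
Finally, put $\eta=(1-t)/(1+t)$, $t_*=d/(L-d)$, and
\[
u=\Lambda\Big(1-\frac aR\Big),\qquad v=\Lambda\Big(1-\frac bR\Big),\qquad K=\frac{(1+t_*)^L}{2\pi\,t_*^{\,d}}\cdot\frac{\Lambda}{(1+u)(1+v)}.
\]
\end{defn}

We have $\re u,\re v\ge0$. By Lemma \ref{coef}, $Z^q_{n,r}=\av{\eta\Psi_r}$, $Z^0_{n,r}=\av\eta$ and $F=\av1$.

We will need a bound on $\eta$. On $\Gamma$ we have $|1+t|\ge1$ if $|\sigma|\le\pi\Lambda/2$, and $|1+t|\ge c/\Lambda$ always. So $|1+t|\ge c/|s|$. Also $1-1/R\le2r/n$ and $1/R\le C\Lambda^2/n$. Hence
\begin{equation}\label{eta}
|1-t|\le C\,\frac{r+\Lambda}n\,|s|,\qquad|\eta|\le C\,\frac{r+\Lambda}n\,|s|^2.
\end{equation}

\begin{lem}\label{laplace}
Consider a sequence with $d\to\infty$ along which $u$ and $v$ converge in $\mathbb C\cup\{\infty\}$.
\begin{enumerate}
\item[(i.)] If $|h|\le\varepsilon|s|^k$ on $\Gamma$, then $|\av h|\le C_k\,\varepsilon|K|$.
\item[(ii.)] $F/K$ has a nonzero limit.
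\item[(iii.)] If $r=0$ and at least one of $u,v$ has a finite limit, then $\Lambda Z^0_{n,0}/K$ has a nonzero limit.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient of $(1+t)^Lt^{-d}$ by its value at $t_*$ is $\mathbb E\,(t/t_*)^{S-d}$, where $S$ is binomial with $L$ trials, mean $d$ and variance $\Lambda^2$. We have $Rt_*=1+O(1/d)$. By the usual estimates for the binomial distribution, this quotient tends to $e^{s^2/2}$, and its modulus on $\Gamma$ is at most $Ce^{-c\sigma^2}$.

Next, $\Lambda(1-at)=u+\frac aR\Lambda(1-e^{-s/\Lambda})$, and this has modulus at least $c$. So the quotient $(1+u)/(\Lambda(1-at))$ has modulus at most $C|s|$. It tends to $(1+u)/(u+s)$, to be read as $1$ when the limit of $u$ is $\infty$. The same holds for $b$. This proves (i.).

By dominated convergence, the limits in (ii.) and (iii.) are
\[
\int_{\mathbb R}e^{s^2/2}\frac{(1+u)(1+v)}{(u+s)(v+s)}\,d\sigma\qquad\text{and}\qquad\frac12\int_{\mathbb R}se^{s^2/2}\frac{(1+u)(1+v)}{(u+s)(v+s)}\,d\sigma .
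\]
The integrals of $e^{s^2/2}$ against $1$, $\frac1{u+s}$ and $\frac s{u+s}$ are $\sqrt{2\pi}$ times $1$, $m(u)$ and $-m'(u)$.

If $u$ and $v$ are finite, the two limits are therefore nonzero multiples of the divided differences of $m$ and $m'$ at $u,v$. If only $u$ is finite, they are nonzero multiples of $m(u)$ and $m'(u)$, and similarly for $v$. All these are nonzero by Lemma \ref{mills}. If $u=v=\infty$, the first limit is $\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
By continuity it suffices to treat $a,b$ in the interior of $\cD$. Suppose that the theorem fails. Then there is a sequence with $d\to\infty$ and $Z^q/Z^0\to0$, where we omit the indices $n,r$. Passing to a subsequence, we may assume that $q$, $a/R$, $b/R$, $u$ and $v$ converge, the last two possibly to $\infty$. We may also assume that $r$ is constant or tends to $\infty$.

By \eqref{quant} and Lemma \ref{laplace}(ii.),
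\begin{equation}\label{lower}
|Z^0|\ge c\,\frac rn\,|K|.
\end{equation}
The function $\Psi_r$ is holomorphic and uniformly bounded for $|t|\le q_1^{-1/2}/R$. There it has the form
\begin{equation}\label{psi}
\Psi_r(t)=\frac{(q^{r+1},qt^2)_\infty}{(qat,qbt)_\infty}+(1-at)(1-bt)\,O(q_1^{\,r+1}),
\end{equation}
with a holomorphic error term.

\textbf{Case 1: $r\to\infty$.} On $\Gamma$ we have $\Psi_r(t)=\Psi_r(1/R)+O(|s|/\Lambda)$. By \eqref{eta}, Lemma \ref{laplace}(i.) and \eqref{lower},
\[
Z^q/Z^0=\Psi_r(1/R)+O(1/\Lambda+1/r).
\]
This is bounded away from $0$ by \eqref{psi}, a contradiction.

\textbf{Case 2: $r\ge1$ is constant.} Now $\Lambda^2\sim n/2$ and $R\to1$, so $a$ and $b$ converge in the closed unit disc.

Suppose first that neither limit is $1$. With $A(t)=t^{r+1}\Phi_r(t)$, we have
\[
Z^q=\oint_\Gamma(2+X)^n(t^{-1}-t)A(t)\frac{dt}{2\pi it}.
\]
The function $A$ is holomorphic and uniformly bounded near $1$, and it is $O(n)$ on all of $\Gamma$. So on $\Gamma$,
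\[
A(t)=A(1)+\tfrac12A'(1)(t-t^{-1})+O(|s|^4/n).
\]
The constant term contributes $0$, by the symmetry $t\leftrightarrow1/t$. Since $|2+X|^n\le C4^ne^{-c\sigma^2}$, we get
\begin{equation}\label{regular}
Z^q=B_n\big(A'(1)+O(n^{-1/2})\big),\qquad B_n=-\frac12\oint_\Gamma(2+X)^n(t-t^{-1})^2\frac{dt}{2\pi it}.
\end{equation}
Here $B_n=\binom{2n}n-\binom{2n}{n-2}$ is of order $4^nn^{-3/2}$. The limit of $A'(1)$ is nonzero by \eqref{deriv} and Lemma \ref{asc}. Formula \eqref{regular} also gives $Z^0=O(B_n)$, so we have a contradiction.

By symmetry, we may now suppose that $a\to1$. Put $\tau=\av{\eta(t-1)}/Z^0$, and expand $\Psi_r$ at $t=1$. By \eqref{eta}, Lemma \ref{laplace}(i.) and \eqref{lower},
\[
\tau=O(1),\qquad Z^q/Z^0=\Psi_r(1)+\Psi_r'(1)\,\tau+O(n^{-1/2}).
\]
By \eqref{psi}, $\Psi_r(1)$ has a nonzero limit. So it suffices to show that $\Psi_r'(1)\tau\to0$.

If also $b\to1$, then $\Psi'_r(1)\to0$ by \eqref{psi}, because $(qt^2)_\infty/(qt,qt)_\infty$ has derivative $0$ at $t=1$. Otherwise, the identity $t-1=(1-a)t-(1-at)$ gives
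\[
\tau=(1-a)(1+\tau)-\frac{Z^0(0,b)}{Z^0(a,b)}.
\]
Here $Z^0(0,b)=O(B_n)$ by \eqref{regular}. On the other hand, \eqref{lower} gives
\[
\frac{|Z^0(a,b)|}{B_n}\ge\frac{c\,\Lambda^2}{|1+u|\,|1+v|}\longrightarrow\infty,
\]
since $u=o(\Lambda)$ and $v=O(\Lambda)$. So $\tau\to0$, as required.

\textbf{Case 3: $r=0$.} Now $R=1$ and $|a|,|b|<1$. On a fixed annulus around the unit circle, $\Omega$ is holomorphic and $c\le|\Omega|\le C$. By \eqref{symm}, $Z^q=\av{\eta\Omega}$. If $u$ or $v$ has a finite limit, then parts (i.) and (iii.) of Lemma \ref{laplace} give $Z^q/Z^0=\Omega(1)+O(1/\Lambda)$, a contradiction. So assume that $u,v\to\infty$.

Call $a$ \emph{outer} if $|a|\ge e^{-2/\Lambda}$. Move the contour in \eqref{symm} to $|t|=e^{-3/\Lambda}$ if $a$ is outer, and to $|t|=e^{-1/\Lambda}$ if not. In both cases $|t-a|\ge c/\Lambda$, and we still write $t=e^{-s/\Lambda}$. Substitute
\[
\frac1{1-bt}=\frac{1-a}{(1-b)(t-a)}+\frac{(1-ab)(t-1)}{(1-b)(1-bt)(t-a)},
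\]
and write $Z^q=S_q+T_q$ for the two resulting integrals.

The integrand of $S_q$, with respect to $dt/t$, is odd under $t\mapsto1/t$. So its integral over the unit circle is $0$. Hence $S_q=0$ unless $a$ is outer, in which case the residue at $t=a$ gives
\[
S_q=\frac{1-a}{ab-a}\,(2+a+a^{-1})^n\,\Omega(a).
\]
In $T_q$, the quotients $\frac{1-a}{1-at}$, $\frac{1-a}{t-a}$ and $\frac{1-b}{1-bt}$ are $O(|s|)$ and tend to $1$. Comparing with the integral for $B_n$ by dominated convergence, we find
\[
T_q=\frac{(1-ab)\,B_n\,\Omega(1)}{(1-a)^2(1-b)^2}\,(1+o(1)).
\]
These formulas hold for $q=0$ as well, so $|Z^0|\le C(|S_q|+|T_q|)$. Since $Z^q/Z^0\to0$, it follows that $a$ is eventually outer and that $S_q/T_q\to-1$. We show that this is impossible by examining arguments.

Write $a=|a|a_0$, with $a_0=e^{i\varphi}$ and $|\varphi|\le\pi$. Since $u\to\infty$, we have $M:=\sqrt n\,|\varphi|\to\infty$, and $|1-a|$ is of order $|\varphi|$. Also
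\[
\tfrac14|2+a+a^{-1}|=\frac{|1+a|^2}{4|a|}=\cos^2(\varphi/2)+O(1/n).
\]
Hence $|T_q|\sim|S_q|$ implies
\[
|1-ab|\le CM^3e^{-cM^2}\,|1-b|\,|1+a|^2.
\]
As $|1-b|\le|1-ab|+|1-a|$, we may replace $|1-b|$ by $|\varphi|$ here. Moreover $|a-a_0|=1-|a|\le|1-ab|$. Therefore
\[
|a-a_0|+|b-\overline{a_0}|\le CM^3e^{-cM^2}\,|\varphi|\,|1+a|^2.
\]

It follows that $(1-a)/(ab-a)\to1$ and $(1-a)(1-b)\sim|1-a_0|^2$. The arguments of $\Omega(1)$ and $\Omega(a)$ tend to $0$, since $\Omega$ is positive on the unit circle when $b=\overline a$. Finally, the logarithmic derivative of $2+a+a^{-1}$ is $\frac{a-1}{a(1+a)}$, so
\[
n\left|\log\frac{2+a+a^{-1}}{2+2\cos\varphi}\right|\le\frac{Cn\,|\varphi|\,|a-a_0|}{|1+a|}\le CM^5e^{-cM^2}\longrightarrow0.
\]
Thus $\arg S_q\to0$. But $\re(1-ab)>0$, so $|\arg T_q|\le\pi/2+o(1)$. This contradicts $S_q/T_q\to-1$.
\end{proof}

\subsection{Any number of species}

\begin{proof}[Proof of Corollary \ref{multi}]
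We must show that $Z^q_{n,r}(a,b)\ne0$ for all $r$, when $|a|,|b|\le1$ and $a,b\ne-1$. Let $q\le q_1<1$. For $d\ge N$, this follows from Theorems \ref{exact} and \ref{compare}. For $d<N$, Lemma \ref{coef} and \eqref{triple} give $Z^q_{n,r}=\binom{2n}d(1+O(1/n))$ uniformly. This proves the first statement.

For the second, only finitely many pairs $(n,r)$ remain. Suppose that one of them has a zero for each $q$ in a sequence tending to $0$. By compactness and Theorem \ref{exact}, we have $r=0$ and $a,b\to-1$, that is, $x,y\to\infty$. Put $s=2+a+b=(x+y)/(xy)$. Since $Z^q_{0,0}=1$ and $Z^q_{1,0}=s\ne0$, we have $n\ge2$.

By \eqref{rec} and Theorem \ref{moments}, $Z^q_{j+1,0}=sZ^q_{j,0}+(1-q)(1-ab)Z^q_{j,1}$. Iterating gives $Z^q_{n,0}=s^n+(1-ab)Y$, where $Y\to Z^0_{n-1,1}(-1,-1)>0$. Since $1-ab=(x+y-1)/(xy)$, the equation $Z^q_{n,0}=0$ becomes
\[
x+y-1=-\frac{s^{n-1}}{Y+s^{n-1}}.
\]
As $s\to0$, we get $x+y\to1$. Since $\re x,\re y\ge\frac12$, this forces $y-\overline x\to0$, and hence $\arg s\to0$. The right side then has negative real part, while the left side does not.
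\end{proof}

\section{The limiting distribution of the zeros}\label{limit}

\begin{proof}[Proof of Theorem \ref{zeros}]
We work in the variable $a$. Put $R_\rho=\frac{1+\rho}{1-\rho}$ and $a_*=1/x_*-1=\max(b,R_\rho)$. For $|a|\ge R_\rho$, let
\[
h(a)=-\log|J(x)|=\frac{2\log|1+a|-(1+\rho)\log|a|}{1-\rho}.
\]
For $|a|>R_\rho$ we have $\re\frac a{1+a}\ge\frac{|a|}{1+|a|}>\frac{1+\rho}2$. So $h$ increases strictly to $\infty$ along each ray, starting from a value at most $h(R_\rho)$. Hence for $\ell\ge h(R_\rho)$, the level set $\cC_\ell=\{h=\ell\}$ is a Jordan curve that meets each ray once.

Let $\ell_*=h(a_*)$ and $\cC=\cC_{\ell_*}$. Outside $\cC$, the function $J$ is holomorphic with a single zero, which is simple and lies at $a=\infty$. It has constant modulus on $\cC$. This proves the claim about the conformal map.

Let $p_n(a)=\frac1d\log|Z^q_{n,r}(a,b)|$. We bound this subharmonic function from above inside $\cC$, and from below at one point on each side.

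\emph{Upper bound.} Let $a$ lie on or inside $\cC$, and let $\ell>\ell_*$. All the points $aq^k$ and $bq^k$ lie on or inside $\cC$. So by Lemma \ref{coef},
\begin{equation}\label{level}
Z^q_{n,r}=\oint_{\cC_\ell}\frac{(1+z)^{2n}}{z^{n+r}}(1-z^{-2})\,\Phi_r(1/z)\frac{dz}{2\pi iz},
\end{equation}
and $\Phi_r(1/z)$ is bounded on $\cC_\ell$ uniformly in $a$ and $r$. Letting $\ell\downarrow\ell_*$, we get $p_n\le\ell_*+o(1)$ uniformly on and inside $\cC$.

\emph{Lower bound at $a=0$.} If $b\le R_\rho$, the positivity of the tableau weights and Theorem \ref{compare} give
\[
Z^q_{n,r}(0,b)\ge Z^q_{n,r}(0,-1)\ge c\,Z^0_{n,r}(0,-1)=c\,\frac{2r+1}{n+r+1}\binom{2n}d=e^{d(\ell_*+o(1))}.
\]
If $b>R_\rho$, move the contour in \eqref{level} to a level slightly below $\ell_*$. We cross only the pole at $z=b$. Its residue is $(1+b)^{2n}b^{-n-r}(1-b^{-2})(q^{r+1},qb^{-2})_\infty/(q)_\infty$, and this dominates the remaining integral. In both cases $p_n(0)\ge\ell_*+o(1)$.

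\emph{The exterior.} By Lemma \ref{coef}, $Z^q_{n,r}$ has degree $d$ in $a$ and leading coefficient at least $1$. So $p_n-h$ is subharmonic outside $\cC$, including at $\infty$, where it is nonnegative. By the maximum principle, it is at most $o(1)$ outside $\cC$.

A sequence of subharmonic functions on a domain which is at most $o(1)$, and which tends to $0$ at one point, tends to $0$ in $L^1_{\mathrm{loc}}$. This follows from \cite[Theorem 4.1.9]{H} and the maximum principle. Hence every $L^1_{\mathrm{loc}}(\mathbb C)$ limit of the relatively compact sequence $p_n-\ell_*$ equals $0$ inside $\cC$ and $h-\ell_*$ outside. This is the Green function of the exterior with pole at $\infty$. Taking Laplacians, the counting measures of the zeros converge to the harmonic measure of $\cC$ seen from $\infty$. Under $J$, this is the uniform measure on a circle.
\end{proof}

\section{Conclusion and further results}

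Theorems \ref{main} and \ref{zeros} give both parts of the Lee--Yang picture for the two-species ASEP: a zero-free region bounded asymptotically by the critical rate, and a curve of zeros that reaches the real axis at the phase transition.

We have not proved the zero-free theorem for every size at every $q$. It holds for every size at $q=0$, and at $q=1$ with open half-planes by \eqref{product}. With the bound $(1-q)/2$, it holds for every size when $q\le q_0$. For the remaining values of $q$ we need the system to be large, and the constants $N(q)$, $N'(q)$ and $q_0$ come from compactness and are not explicit. It is natural to ask whether the condition on the size can be dropped. A positive answer would cover the weakly asymmetric regime, in which $q\to1$ as $n\to\infty$. It would also be of interest to read the convexity in Lemma \ref{jack} directly from the tableaux or from the assembl\'ees.

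\end{document}
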